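\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Aut}{\operatorname{Aut}}

\title[Liouville property of ball-fiber bundles]{Liouville property of ball-fiber bundles over ball quotients of arbitrary volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the quotient $\Omega$ of $\B^n\times\B^n$ by the diagonal action of an arbitrary torsion-free discrete group $\Gamma$. We prove that the Hardy spaces of $\Omega$ contain non-constant functions if and only if $\B^n/\Gamma$ has a Green function. For $n=1$, the same condition characterizes the existence of non-constant bounded holomorphic functions. For every $n\ge2$, we show that the bounded version fails, and we construct abelian coverings of compact ball quotients for which it holds. We also show that a convex cocompact ball quotient is Stein exactly when its limit set is a peak set for the ball algebra.
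\end{abstract}

\maketitle

\section{Introduction}

For a torsion-free discrete subgroup $\Gamma$ of $\Aut(\B^n)$, put
$$
\Sigma=\B^n/\Gamma,\qquad \Omega=(\B^n\times\B^n)/\Gamma,
$$
where $\Gamma$ acts diagonally, and let $D\subset\Omega$ be the image of the diagonal. For $1\le p\le\infty$, let $H^p(\Omega)$ be the space of $\Gamma$-invariant functions in the Hardy space $H^p(\B^n\times\B^n)$. We call a space of holomorphic functions on $\Omega$ \emph{separating} if it separates the points of $\Omega-D$ and contains local coordinates at each of them. Our main result is the following.

\begin{theorem}\label{main}
Let $\Gamma$ be a torsion-free discrete subgroup of $\Aut(\B^n)$. Then the following are equivalent.
\begin{enumerate}
\item $\Sigma$ has a positive Green function, that is, $\sum_{\gamma\in\Gamma}(1-|\gamma(0)|)^n<\infty$.
\item $H^1(\Omega)$ contains a non-constant function.
\item $\bigcap_{p<\infty}H^p(\Omega)$ is separating.
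\end{enumerate}
If $n=1$, they are also equivalent to each of the following.
\begin{enumerate}
\setcounter{enumi}{3}
\item $\Omega$ has a non-constant bounded holomorphic function.
\item $H^\infty(\Omega)$ is separating.
\end{enumerate}
\end{theorem}

The group need not be finitely generated, and its limit set may be the whole sphere. For example, if $\Sigma$ is a hyperbolic plane domain, then $H^\infty(\Omega)=\C$ exactly when the complement of $\Sigma$ has zero logarithmic capacity. Thus $H^\infty(\Omega)$ can be separating although $\Sigma$ itself has no non-constant bounded holomorphic function.

The manifold $\Omega$ is a holomorphic $\B^n$-fiber bundle over $\Sigma$. Adachi \cite{A21} described its holomorphic functions when $\Sigma$ is a compact Riemann surface, and Lee--Seo treated compact ball quotients \cite{LS23} and quotients of finite volume \cite{LS}. In these cases the weighted Bergman spaces of $\Omega$ are large, but $\Omega$ has the \emph{Liouville property} $H^\infty(\Omega)=\C$. As explained in \cite{A18}, this can be deduced from Hopf's ergodicity theorem. In the same way, the implication $(2)\Rightarrow(1)$ is essentially the Hopf--Tsuji--Sullivan theorem \cite{Su81,Ka94}. The new part of Theorem~\ref{main} is the converse. The failure of ergodicity directly provides only invariant functions that are harmonic in each variable, and holomorphic ones have to be constructed. For $n=1$, the manifold $\Omega$ is a domain with Levi-flat boundary in a $\C\mathbb P^1$-bundle. Frankel asked which domains with Levi-flat boundary carry non-constant bounded holomorphic functions (see \cite[\S4]{A18}), and Theorem~\ref{main} answers this for the domains $\Omega$ over all hyperbolic Riemann surfaces.

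We use Poincar\'e series of functions vanishing on the diagonal. Such series were considered by Ohsawa for Fuchsian groups (see \cite[\S1]{A21}). They are dominated by a $\Gamma$-invariant function $W(z,w)$, and the key estimate is
$$
W(z,w)\le C\,\big(N(z)+N(w)\big),
$$
where $N(z)$ is a weighted count of the orbit points near the geodesic from $0$ to $z$. Under condition (1), the function $N$ has finite moments of all orders on the sphere. If $N$ has a pluriharmonic majorant, we insert an exponential damping factor, in the spirit of Jones' interpolation formula \cite{J83}. Since $W$ is invariant, the damped series is dominated by $We^{-cW}$, which is bounded.

If $f\in\mathcal O(\Omega)$ vanishes to order at least $m$ along $D$, then its $m$-jet along $D$ is a holomorphic section of $S^mT^*_\Sigma$. The proof of Theorem~\ref{main} gives a counterpart of the jet extension theorems of \cite{A21,LS23,LS} for Hardy spaces.

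\begin{corollary}\label{jets}
Suppose that $\Sigma$ has a positive Green function, and let $m\ge 8n$. Then a dense subspace of $H^{0,0}_{L^2,\bar\partial}(\Sigma,S^mT_\Sigma^*)$ consists of $m$-jets of functions in $\bigcap_{p<\infty}H^p(\Omega)$. If $n=1$, these functions can be taken bounded.
\end{corollary}

For $n\ge2$, the existence of bounded functions depends on the complex geometry of $\Sigma$ as well. We show this for abelian coverings. Let $X=\B^n/\Gamma_0$ be a compact ball quotient, let $\chi\colon\Gamma_0\to\Z^k$ be a surjective homomorphism with $k\ge1$, and put $\Gamma=\ker\chi$. Then $\Sigma$ has no non-constant bounded harmonic function, and it has a Green function exactly when $k\ge3$ \cite{LySu84}. The components of $\chi$ are the periods of $\theta_j+\bar\theta_j$ for unique holomorphic $1$-forms $\theta_1,\dots,\theta_k$ on $X$. Let $r(\chi)$ be the dimension of their span at a general point of $X$.

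\begin{theorem}\label{small rank}
Let $X$, $\chi$ and $\Gamma=\ker\chi$ be as above.
\begin{enumerate}
\item If $k\le r(\chi)+1$, then $H^\infty(\Omega)=\C$.
\item If $k=3$, then $H^\infty(\Omega)\ne\C$ if and only if $\chi$ is pulled back by a holomorphic map from $X$ onto a compact Riemann surface.
\end{enumerate}
\end{theorem}

In the opposite direction, we construct a pluriharmonic majorant of $N$ by solving a $\bar\partial$-equation.

\begin{theorem}\label{large rank}
Let $X_0$ be a compact arithmetic ball quotient of dimension $n\ge2$ with $b_1(X_0)>0$. Then $X_0$ has a finite unramified covering $X$ with the following properties.
\begin{enumerate}
\item If $\Sigma$ is the maximal free abelian covering of $X$, then $H^\infty(\Omega)$ is separating.
\item There is a $\Z^{n+1}$-covering $\Sigma$ of $X$ for which $\bigcap_{p<\infty}H^p(\Omega)$ is separating and $H^\infty(\Omega)=\C$.
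\end{enumerate}
\end{theorem}

Such quotients $X_0$ exist in every dimension \cite{Kaz77}. Hence the restriction to $n=1$ in the last part of Theorem~\ref{main} cannot be removed. For $n\ge2$ we do not obtain a necessary and sufficient condition for the Liouville property that covers all discrete groups. For convex cocompact groups, however, we can determine when $H^\infty(\Omega)$ is separating.

\begin{theorem}\label{peak}
Let $\Gamma$ be an infinite torsion-free convex cocompact subgroup of $\Aut(\B^n)$ that is not cocompact, and let $\Lambda\subset\partial\B^n$ be its limit set. Then the following are equivalent.
\begin{enumerate}
\item $\Sigma$ is Stein.
\item $H^\infty(\Omega)$ is separating.
\item $\Lambda$ is a peak set for the ball algebra $\mathcal O(\B^n)\cap C(\overline{\B^n})$.
\end{enumerate}
\end{theorem}

Sufficient conditions for the Steinness of $\Sigma$ in terms of the critical exponent are given in \cite{DK20,Sa24,Gao26}. Condition (3) is a necessary and sufficient one in terms of the limit set.

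Section~\ref{preliminaries} collects facts about the ball, parabolic manifolds and the $\bar\partial$-equation. In Section~\ref{series} we estimate the Poincar\'e series. Theorem~\ref{main} and Corollary~\ref{jets} are proved in Section~\ref{proof main}, Theorems~\ref{small rank} and~\ref{large rank} in Section~\ref{abelian}, and Theorem~\ref{peak} in Section~\ref{application}.

\section{Preliminaries}\label{preliminaries}

\subsection{The unit ball and Hardy spaces}
We refer to \cite{R80} for the formulas below. Put
$$
d^c=\tfrac{\sqrt{-1}}2(\bar\partial-\partial),\qquad \rho=-\log(1-|z|^2),\qquad \omega=dd^c\rho .
$$
Norms of vectors and forms on $\B^n$, and the distance $d$, refer to the metric $\sum\rho_{j\bar k}\,dz_j\,d\bar z_k$. Its sectional curvature lies in $[-4,-1]$, and
\begin{equation}\label{distance}
\cosh^2d(z,w)=\frac{|1-\langle z,w\rangle|^2}{(1-|z|^2)(1-|w|^2)} .
\end{equation}
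The volume form is $d\lambda=(1-|z|^2)^{-n-1}dV$, and a ball of radius $t$ has volume $O(e^{2nt})$. Hence, for every discrete group $\Gamma$,
\begin{equation}\label{always}
\sum_{\gamma\in\Gamma}(1-|\gamma(0)|^2)^{s}<\infty\qquad\text{for } s>n .
\end{equation}
The Green function of $\B^n$ with pole at $0$ is comparable to $(1-|z|^2)^n$ near the boundary. Therefore $\Sigma$ has a positive Green function exactly when the series \eqref{always} converges for $s=n$.

If $\gamma\in\Aut(\B^n)$ and $a=\gamma^{-1}(0)$, then
\begin{equation}\label{identity}
1-\langle\gamma z,\gamma w\rangle=\frac{(1-|a|^2)(1-\langle z,w\rangle)}{(1-\langle z,a\rangle)(1-\langle a,w\rangle)} .
\end{equation}
We write $T_a$ for the involution of $\B^n$ exchanging $0$ and $a$. The function $|1-\langle z,w\rangle|^{1/2}$ satisfies the triangle inequality on $\overline{\B^n}$, so
\begin{equation}\label{triangle}
|1-\langle z,w\rangle|\le2|1-\langle z,a\rangle|+2|1-\langle w,a\rangle|\qquad\text{for } z,w,a\in\overline{\B^n}.
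\end{equation}
For $a\in\B^n$, define
$$
k_a(z)=\frac{1-|a|^2}{1-\langle z,a\rangle}.
$$
Then $|k_a|\le2$. By \eqref{distance}, we have
$$
|k_a(z)|=\frac{\cosh d(0,z)}{\cosh d(0,a)\cosh d(a,z)} .
$$
Since geodesic triangles are uniformly thin, this gives
\begin{equation}\label{tube}
C^{-1}e^{-2d(a,[0,z])}\le|k_a(z)|\le Ce^{-2d(a,[0,z])}
\end{equation}
with an absolute constant $C$, where $[0,z]$ is the geodesic segment.

Let $\sigma$ be the rotation invariant probability measure on $\partial\B^n$. For $1\le p<\infty$, the space $H^p(\B^n\times\B^n)$ consists of the holomorphic functions $f$ with
$$
\sup_{0<t<1}\iint|f(t\xi,t\eta)|^p\,d\sigma(\xi)\,d\sigma(\eta)<\infty .
$$
We use this classical definition because the norm of the Hardy space in \cite{LS} is infinite on non-zero constants when $\Sigma$ has infinite volume. Every such $f$ is the Poisson--Szeg\H{o} integral of a unique $f^*\in L^p(\sigma\times\sigma)$ \cite{HM69}. The Poisson--Szeg\H{o} transform commutes with automorphisms, and its values are harmonic in each variable with respect to $\omega$.

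\subsection{Parabolic manifolds}
A connected Riemannian manifold $M$, not necessarily complete, is \emph{parabolic} if it has no positive Green function. This is equivalent to the constancy of all bounded subharmonic functions. It is also equivalent to the existence of compactly supported Lipschitz functions that equal $1$ on a fixed non-empty open set and have arbitrarily small Dirichlet integral \cite[Theorem 5.1]{Gri99}.

The next lemma is a form of Kaimanovich's theorem on bi-harmonic functions \cite{Ka92,Ka94}. We prove it because we need it for incomplete metrics.

\begin{lemma}\label{double}
Let $\widetilde M\to M$ be a connected Galois covering of a parabolic manifold, with group $\Gamma$. Let $f$ be a bounded continuous function on $\widetilde M\times\widetilde M$ that is harmonic in each variable and invariant under the diagonal action of $\Gamma$. Then $f$ is constant.
\end{lemma}

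\begin{proof}
We may assume that $\widetilde M$ is non-compact. Choose $V\in C_c^\infty(M)$ with $V\ge0$ and $\int_MV=1$, and lift it to $\widetilde M$. Let $g$ be the minimal positive Green function of $V-\Delta$ on $\widetilde M$. It is the increasing limit of the Dirichlet Green functions $g_j$ of an exhaustion, and it is symmetric and $\Gamma$-invariant. Put
$$
\Pi u(x)=\int g(x,y)V(y)u(y)\,dy .
$$
If $u$ is bounded and harmonic, then $u-\int g_jVu$ is annihilated by $V-\Delta$ and has boundary values $u$. The maximum principle gives, in the limit,
$$
|u-\Pi u|\le(1-\Pi1)\sup|u| .
$$
The function $1-\Pi1$ is bounded and $\Gamma$-invariant, and $\Delta(1-\Pi1)=V(1-\Pi1)\ge0$. Since $M$ is parabolic, it is constant, and the equation forces it to be zero. Thus $\Pi u=u$ for every bounded harmonic function $u$.

Let $x_0,x_1,\dots$ be the Markov chain with transition operator $\Pi$, where $x_0$ has density $V$ on a fundamental domain. The expectation of a $\Gamma$-invariant function of $(x_0,\dots,x_j)$ is its integral over $\widetilde M^{j+1}/\Gamma$ against
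$$
V(x_0)g(x_0,x_1)V(x_1)\cdots g(x_{j-1},x_j)V(x_j).
$$
So it does not change when the order of the points is reversed. The sequence $a_j=\mathbb E|f(x_0,x_j)|^2$ is bounded. Using in turn the harmonicity in the second variable, reversal, and the harmonicity in the first variable together with Jensen's inequality, we obtain
\begin{align*}
a_{j+1}-a_j&=\mathbb E|f(x_0,x_{j+1})-f(x_0,x_j)|^2\\
&=\mathbb E|f(x_{j+1},x_0)-f(x_{j+1},x_1)|^2\ \ge\ \mathbb E|f(x_1,x_0)-f(x_1,x_1)|^2 .
\end{align*}
The last term does not depend on $j$, so it vanishes. Hence $f(x,y)=f(x,x)$ whenever $V(x)V(y)>0$. Applying $\Pi$ in each variable, we see that $f(x,y)$ is independent of $y$ everywhere. By symmetry it is also independent of $x$.
\end{proof}

\subsection{A pointwise estimate for the $\bar\partial$-equation}
The following estimate can be read off from Charpentier's formulas \cite{Ch80}. We give a direct proof.

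\begin{lemma}\label{dbar}
Let $\alpha$ be a smooth $\bar\partial$-closed $(0,1)$-form on $\B^n$ such that $|\alpha|$ is bounded. Then $\bar\partial v=\alpha$ has a smooth solution satisfying
$$
|v(z)|\le C\sup|\alpha|+C\int_{\B^n}e^{-8n\,d(\zeta,[0,z])}\,|\alpha|(\zeta)\,d\lambda(\zeta),
$$
where $C$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $\mu$ be the probability measure proportional to $e^{-4n\rho}d\lambda$. The Ricci form is $-(n+1)\omega$ and $4n>n+1$. So H\"ormander's estimate on complete K\"ahler manifolds gives a solution in $L^2(\mu)$. Let $v$ be the solution orthogonal to all holomorphic functions in $L^2(\mu)$, and put
$$
u(\zeta)=v(T_z\zeta)(1-\langle\zeta,z\rangle)^{-4n}.
$$
The map $v\mapsto u$ is a multiple of a unitary operator of $L^2(\mu)$ that maps the subspace of holomorphic functions onto itself. Therefore $\int u\,d\mu=0$.

Let $u_0(t)$ be the mean of $u$ over $\{|\zeta|=t\}$. The derivative of $u$ along the circle action has mean zero, so
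$$
u_0'(t)=2\int\sum_j\bar\xi_j\frac{\partial u}{\partial\bar\zeta_j}(t\xi)\,d\sigma(\xi),
\qquad
|u_0'(t)|\le \frac{C}{1-t^2}\int|\bar\partial u|(t\xi)\,d\sigma(\xi).
$$
Since $\int u\,d\mu=0$ and $\mu\{|\zeta|>t\}\le C(1-t^2)^{3n}$, it follows that
$$
|u(0)|\le\int_0^1\mu\{|\zeta|>t\}\,|u_0'(t)|\,dt\le C\int_{\B^n}\frac{(1-|\zeta|^2)^{4n}}{|\zeta|^{2n-1}}\,|\bar\partial u|\,d\lambda .
$$
Replacing $\zeta$ by $T_z\zeta$ and using \eqref{identity}, we get
$$
|v(z)|\le C\int_{\B^n}\frac{|k_\zeta(z)|^{4n}}{|T_z\zeta|^{2n-1}}\,|\alpha|(\zeta)\,d\lambda(\zeta).
$$
The region $d(\zeta,z)\le1$ contributes at most $C\sup|\alpha|$. On the rest we apply \eqref{tube}.
\end{proof}

\section{Poincar\'e series along the diagonal}\label{series}

In this section $\Gamma$ is any torsion-free discrete subgroup of $\Aut(\B^n)$. Define
$$
N(z)=\sum_{a\in\Gamma0}|k_a(z)|^{4n},\qquad W(z,w)=\sum_{\gamma\in\Gamma}|\gamma z-\gamma w|^{8n},
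$$
where $|\gamma z-\gamma w|$ is the euclidean distance. The first series converges locally uniformly on $\B^n$ by \eqref{always}. The function $W$ is $\Gamma$-invariant.

\begin{lemma}\label{splitting}
The series $W$ converges locally uniformly on $\B^n\times\B^n$, and
$$
W(z,w)\le 8^{4n}\big(N(z)+N(w)\big).
$$
\end{lemma}

\begin{proof}
We have $|z-w|^2\le2-2\operatorname{Re}\langle z,w\rangle\le2|1-\langle z,w\rangle|$. With $a=\gamma^{-1}(0)$, formulas \eqref{identity} and \eqref{triangle} therefore give
$$
|\gamma z-\gamma w|^2\le 4\big(|k_a(z)|+|k_a(w)|\big)\le8\max\big(|k_a(z)|,|k_a(w)|\big).
$$
Raise this to the power $4n$ and sum over $\gamma$.
\end{proof}

Let $\mathcal I$ be the space of polynomials in $(z,w)$ that vanish to order at least $8n$ along the diagonal. For $g\in\mathcal I$ and $h\in H^\infty(\B^n\times\B^n)$, the series
$$
\Theta(hg)=\sum_{\gamma\in\Gamma}(hg)\circ\gamma
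$$
defines a holomorphic function on $\Omega$, and $|\Theta(hg)|$ is at most a constant multiple of $W$.

\begin{lemma}\label{separation}
Suppose that $h\in H^\infty(\B^n\times\B^n)$ does not vanish identically on any $\Gamma$-orbit. Then $\{\Theta(hg):g\in\mathcal I\}$ is separating.
\end{lemma}

\begin{proof}
Represent a given point of $\Omega-D$ by $x\in\B^n\times\B^n$ with $h(x)\ne0$, and let $y\notin\Gamma x$. Choose a linear function $\ell$ of $z-w$ with $\ell(x)=1$. By Lemma~\ref{splitting}, there is a finite set $\Gamma'\subset\Gamma$ such that $|\ell\circ\gamma|\le1/2$ on fixed neighborhoods of $x$ and $y$ for all $\gamma\notin\Gamma'$. Choose a polynomial $P$ with a prescribed $1$-jet at $x$ that vanishes to second order at all other points of $\Gamma'x\cup\Gamma'y$. Put $f_j=\Theta(hP\ell^j)$ for $j\ge8n$. Near $x$ and $y$, the terms with $\gamma\notin\Gamma'$ add up to $O(2^{-j})$. Hence $f_j(x)\to h(x)P(x)$ and $f_j(y)\to0$. If $P(x)=0$, then also $df_j(x)\to h(x)\,dP(x)$. These limits prove the lemma.
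\end{proof}

\begin{lemma}\label{moments}
Put $\kappa=\sum_{a\in\Gamma0}(1-|a|^2)^n$. Then, for every integer $p\ge1$ and $0<t<1$,
$$
\int N(t\xi)^p\,d\sigma(\xi)\le p!\,(8^{2n}\kappa)^p .
$$
\end{lemma}

\begin{proof}
Let $|a|\le|b|$ and $\xi\in\partial\B^n$. By \eqref{triangle},
$$
|k_a(\xi)k_b(\xi)|\le2|k_a(b)|\left(\frac{1-|b|^2}{|1-\langle\xi,b\rangle|}+\frac{1-|b|^2}{|1-\langle\xi,a\rangle|}\right)\le8|k_a(b)| .
$$
Hence, for $|a_1|\le\dots\le|a_p|$, we have on $\partial\B^n$
$$
\prod_{i=1}^p|k_{a_i}|^{4n}=|k_{a_1}k_{a_p}|^{2n}\prod_{i=1}^{p-1}|k_{a_i}k_{a_{i+1}}|^{2n}\le8^{2np}\,|k_{a_p}|^{2n}\prod_{i=1}^{p-1}|k_{a_i}(a_{i+1})|^{2n}.
$$
The Poisson--Szeg\H{o} kernel has integral $1$, so $\int|k_a|^{2n}d\sigma=(1-|a|^2)^n$. Moreover, \eqref{distance} gives
$$
|k_a(b)|^2(1-|b|^2)=(1-|a|^2)\cosh^{-2}d(a,b).
$$
Applying this repeatedly and putting $a_0=0$, we get
$$
\int\prod_{i=1}^p|k_{a_i}|^{4n}\,d\sigma\le8^{2np}\prod_{i=0}^{p-1}\cosh^{-2n}d(a_i,a_{i+1}).
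$$
By subharmonicity, the same bound holds for the mean over the sphere of radius $t$. Since $\Gamma$ acts by isometries, $\sum_{b\in\Gamma0}\cosh^{-2n}d(a,b)=\kappa$ for every $a\in\Gamma0$. Expand $N^p$, arrange the points in each term by modulus, and sum over $a_p,\dots,a_1$ in this order.
\end{proof}

\begin{proposition}\label{damping}
Suppose that $N\le\operatorname{Re}\Psi$ for some $\Psi\in\mathcal O(\B^n)$, and put
$$
h_\delta(z,w)=e^{-\delta(\Psi(z)+\Psi(w))},\qquad\delta>0 .
$$
Then $\Theta(h_\delta g)$ is bounded for every $g\in\mathcal I$. In particular, if $N$ has a pluriharmonic majorant on $\B^n$, then $H^\infty(\Omega)$ is separating.
\end{proposition}

\begin{proof}
Put $c=8^{-4n}\delta$. By Lemma~\ref{splitting}, $|h_\delta|\le e^{-cW}$. Since $W$ is $\Gamma$-invariant, $|h_\delta\circ\gamma|\le e^{-cW}$ for every $\gamma\in\Gamma$. If $|g|\le C_g|z-w|^{8n}$ on $\B^n\times\B^n$, then
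$$
|\Theta(h_\delta g)|\le C_g\,We^{-cW}\le C_g/c .
$$
The function $h_\delta$ has no zeros, so Lemma~\ref{separation} applies.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof main}

\begin{proof}[Proof of Theorem~\ref{main}]
The implications $(3)\Rightarrow(2)$ and $(5)\Rightarrow(4)\Rightarrow(2)$ are clear.

$(2)\Rightarrow(1)$. Suppose that $\Sigma$ is parabolic, and let $f\in H^1(\Omega)$. Its boundary function $f^*$ is $\Gamma$-invariant by uniqueness. For each Borel set $E\subset\C$, the Poisson--Szeg\H{o} integral of the characteristic function of $\{f^*\in E\}$ is bounded, invariant and harmonic in each variable. It is constant by Lemma~\ref{double}. Thus every set $\{f^*\in E\}$ has measure $0$ or $1$, and $f$ is constant.

$(1)\Rightarrow(3)$. For $g\in\mathcal I$, Lemma~\ref{splitting} bounds $|\Theta(g)(z,w)|$ by a constant multiple of $N(z)+N(w)$. Since $\kappa<\infty$, Lemma~\ref{moments} shows that $\Theta(g)\in H^p(\Omega)$ for every $p<\infty$. Now apply Lemma~\ref{separation} with $h=1$.

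$(1)\Rightarrow(5)$ for $n=1$. We have $\sum_{a\in\Gamma0}(1-|a|)<\infty$, so
$$
\Psi=2^{4n-1}\sum_{a\in\Gamma0}k_a
$$
is holomorphic. Moreover,
$$
\operatorname{Re}k_a(z)=\frac{(1-|a|^2)(1-\operatorname{Re}\langle z,a\rangle)}{|1-\langle z,a\rangle|^2}\ge\frac12|k_a(z)|^2\ge 2^{1-4n}|k_a(z)|^{4n}.
$$
Hence $N\le\operatorname{Re}\Psi$, and Proposition~\ref{damping} applies.
\end{proof}

\begin{remark}
The last step shows, in every dimension, that $H^\infty(\Omega)$ is separating if $\sum_\gamma(1-|\gamma(0)|)<\infty$. The exponent $1$ cannot be increased. Indeed, if $\Gamma$ acts cocompactly on a complex geodesic $\B^1\subset\B^n$, then the series converges with every exponent larger than $1$, while all functions in $H^\infty(\Omega)$ are constant on $\B^1\times\B^1$.
\end{remark}

\begin{proof}[Proof of Corollary~\ref{jets}]
Let $\tau=\sum_{|I|=m}P_I(z)\,dz^I$ have polynomial coefficients, and put $g=\sum_{|I|=m} P_I(z)(w-z)^I\in\mathcal I$. The $m$-jet of $\Theta(hg)$ along $D$ is
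\begin{equation}\label{leading}
\sum_{\gamma\in\Gamma}\gamma^*\big(h(z,z)\,\tau\big).
\end{equation}
If $|h|\le1$, the sum of the pointwise norms of its terms is at most a constant multiple of $Q(z)=\sum_\gamma(1-|\gamma z|^2)^{m/2}$. Unfolding the integral and using
$$
2|1-\langle z,a\rangle|\ge(1-|a|^2)^{1/4}(1-|z|^2)^{3/4},
$$
we find
\begin{align*}
\int_\Sigma Q^2\,d\lambda&=\sum_{a\in\Gamma0}\int_{\B^n}\frac{(1-|a|^2)^{m/2}(1-|z|^2)^m}{|1-\langle z,a\rangle|^m}\,d\lambda\\
&\le2^m\sum_{a\in\Gamma0}(1-|a|^2)^{m/4}\int_{\B^n}(1-|z|^2)^{m/4}\,d\lambda<\infty,
\end{align*}
because $m/4>n$. So \eqref{leading} is square integrable. When $n=1$, the functions $h_\delta$ tend to $1$ boundedly as $\delta\to0$, and the corresponding sections \eqref{leading} converge in $L^2$. It therefore suffices to prove that the sections $\sum_\gamma\gamma^*\tau$ are dense.

Let $\psi\in H^{0,0}_{L^2,\bar\partial}(\Sigma,S^mT^*_\Sigma)$ be orthogonal to all of them, and lift it to $\B^n$. By unfolding, $\int_{\B^n}\langle\psi,\tau\rangle\,d\lambda=0$ for every $\tau$, and the integral converges absolutely. Take for $\tau$ a homogeneous component of the Taylor series of $\psi$. By circular symmetry, $\langle\psi,\tau\rangle$ and $|\tau|^2$ have the same integral over each ball $\{|z|<t\}$. Hence $\tau=0$, and so $\psi=0$.
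\end{proof}

\section{Proofs of Theorems~\ref{small rank} and~\ref{large rank}}\label{abelian}

\subsection{Coverings of small rank}
The idea is to replace $\omega$ by a parabolic hermitian metric for which holomorphic functions are still harmonic.

\begin{proof}[Proof of Theorem~\ref{small rank}]
(1) Put $r=r(\chi)$. If $r=1$, then $k\le2$ and $\Sigma$ is parabolic, so Theorem~\ref{main} applies. Assume $r\ge2$, so that $n\ge2$. The functions $u_j=\int_0^z(\theta_j+\bar\theta_j)$ define a proper map $u\colon\Sigma\to\mathbb R^k$, which is $\Z^k$-equivariant and has bounded differential. After renumbering, the set
$$
Z=\{\theta_1\wedge\dots\wedge\theta_r=0\}
$$
is a proper analytic subset of $\Sigma$. Define
$$
\Xi=\sum_{j=1}^r\ \bigwedge_{l\le r,\ l\ne j}\Big(e^{-u_l^2}\sqrt{-1}\,\theta_l\wedge\bar\theta_l\Big)\wedge\omega^{n-r}.
$$
This positive $(n-1,n-1)$-form is closed, since $du_l\wedge\theta_l\wedge\bar\theta_l=0$. It is strictly positive outside $Z$. Indeed, suppose that a $(1,0)$-covector $\eta$ at a point outside $Z$ satisfies $\Xi\wedge\eta\wedge\bar\eta=0$. Then, for every $j\le r$, it lies in the span of the $\theta_l$ with $l\le r$ and $l\ne j$. Hence $\eta=0$.

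Consequently $\Xi=(\omega')^{n-1}$ for a hermitian metric $\omega'$ on $M=\Sigma-Z$. The Dirichlet integral of $\omega'$ is a constant multiple of $\int d\phi\wedge d^c\phi\wedge\Xi$. Since $d\Xi=0$, holomorphic functions are harmonic for $\omega'$.

We claim that $(M,\omega')$ is parabolic. Each term of $\Xi$ has a Gaussian factor in $r-1$ of the $k$ coordinates of $u$. Summing over the translates of a fundamental domain, we get
$$
\int_{\{|u|\le R\}}\Xi\wedge\omega=O(R^{k-r+1})=O(R^2).
$$
Let $\phi_R$ be $1$ on $\{|u|\le1\}$, $1-\log|u|/\log R$ on $\{1\le|u|\le R\}$, and $0$ elsewhere. A dyadic decomposition shows that its Dirichlet integral is $O(1/\log R)$. The analytic set $Z$ has real codimension at least two. So there are cut-off functions that vanish near $Z$, equal $1$ outside shrinking neighborhoods of $Z$, and have gradients tending to $0$ in $L^2_{loc}(\Sigma,\omega)$. As $\Xi$ is smooth on all of $\Sigma$, multiplying $\phi_R$ by these functions proves the claim.

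The preimage of $M$ in $\B^n$ is connected and dense. By Lemma~\ref{double}, every function in $H^\infty(\Omega)$ is constant.

(2) If $H^\infty(\Omega)\ne\C$, then $r(\chi)=1$ by (1). If $\chi$ is pulled back from a compact Riemann surface, then so are the $\theta_j$, and again $r(\chi)=1$. It remains to show that $r(\chi)=1$ implies both properties.

The forms $\theta_1,\theta_2,\theta_3$ are linearly independent over $\mathbb R$, so they span a complex vector space of dimension at least two. All their wedge products vanish. By the Castelnuovo--de Franchis theorem \cite[Chapter 2]{ABCKT}, they are pulled back by a holomorphic map $\pi\colon X\to Y$ with connected fibers onto a compact Riemann surface of genus at least two. The map $\pi_*$ on fundamental groups is onto, so $\chi=\chi'\circ\pi_*$ for a surjection $\chi'\colon\pi_1(Y)\to\Z^3$. The corresponding covering of $Y$ has a Green function. By Theorem~\ref{main}, there is a non-constant bounded holomorphic function $f$ on $\B^1\times\B^1$ that is invariant under $\ker\chi'$. If $\widetilde\pi\colon\B^n\to\B^1$ is a lift of $\pi$, then $f(\widetilde\pi(z),\widetilde\pi(w))$ is a non-constant element of $H^\infty(\Omega)$.
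\end{proof}

\subsection{Almost isometric abelian integrals}
Let $X_0=\B^n/\Gamma_0$ be as in Theorem~\ref{large rank}. The next lemma rests on the equidistribution of Hecke correspondences (cf.\ \cite{BS91}). It is a quantitative form of the fact that the Albanese map of a suitable finite covering of $X_0$ is an immersion (cf.\ \cite{LP24}).

\begin{lemma}\label{Hecke}
For every $0<\epsilon<1$ there is $d_0>0$ with the following property. For every $R>0$, there are a subgroup $\Gamma_1\subset\Gamma_0$ of finite index and a holomorphic map $F\colon\B^n\to\C^l$ such that $F(0)=0$, the form $dF$ is $\Gamma_1$-invariant, and
\begin{enumerate}
\item $\big||dF(\xi)|^2-1\big|\le\epsilon$ for every unit tangent vector $\xi$;
\item $|\langle dF(\xi),dF(\xi')\rangle|\le\epsilon/4$ for all unit tangent vectors $\xi,\xi'$ whose base points are at a distance between $d_0$ and $2R$.
\end{enumerate}
\end{lemma}

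\begin{proof}
Put $G=\Aut(\B^n)$, and give $\Gamma_0\backslash G$ its invariant probability measure. Let $\theta\ne0$ be a holomorphic $1$-form on $X_0$, lifted to $\B^n$, and fix a unit vector $\xi_0$ at $0$. The function $\phi(g)=\theta(g_*\xi_0)$ on $\Gamma_0\backslash G$ has mean zero, since $z\mapsto-z$ belongs to $G$. Normalize it to have $L^2$-norm $1$. For $b\in G$ put
$$
\Phi_b(g)=\phi(g)\overline{\phi(gb)}.
$$
By the Howe--Moore theorem on the decay of matrix coefficients \cite{HoM79}, there is $d_0$ such that $|\int\Phi_b|\le\epsilon/8$ whenever $d(0,b(0))\ge d_0$.

Since $\Gamma_0$ is arithmetic, its commensurator is dense in $G$. Each element $c$ of the commensurator defines a Hecke operator, which sends a function $\Phi$ to the average of the functions $\Phi(c_i\,\cdot)$ over the cosets $\Gamma_0c_i\subset\Gamma_0c\Gamma_0$. The convex combinations of Hecke operators form a semigroup $\mathcal S$. Its elements preserve integrals, do not increase the $L^2$-norm or the sup-norm, and commute with right translations.

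Let $\Phi$ be a continuous map from $\Gamma_0\backslash G$ to a euclidean space. By the Arzel\`a--Ascoli theorem, the uniform closure of $\mathcal S\Phi$ is compact. It is convex, so it has a unique element of least $L^2$-norm, and this element is fixed by $\mathcal S$. If one of its real components is maximal at $g$, then that component is maximal at $cg$ for every $c$ in the commensurator. Hence this element is the constant $\int\Phi$.

The family $\{\Phi_b:d(0,b(0))\le2R\}$ is compact in the sup-norm. Applying the last paragraph to a finite net in it, we find $c_1,\dots,c_l$ in the commensurator and positive weights $t_i$ with sum $1$ such that
$$
\Big|\sum_it_i\Phi_b(c_ig)-\int\Phi_b\Big|\le\frac\epsilon8\qquad\text{for } g\in G,\quad d(0,b(0))\le2R .
$$
Put $F_i=\sqrt{t_i}\int_0^zc_i^*\theta$ and $\Gamma_1=\Gamma_0\cap\bigcap_ic_i^{-1}\Gamma_0c_i$. Then
$$
\sum_it_i\Phi_b(c_ig)=\big\langle dF(g_*\xi_0),dF((gb)_*\xi_0)\big\rangle .
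$$
Since $G$ is transitive on unit tangent vectors, (1) and (2) follow.
\end{proof}

\subsection{Construction of a pluriharmonic majorant}
Let $0<\epsilon<1$ be a number depending only on $n$, which will be fixed in Step~3 below. Take $d_0$ from Lemma~\ref{Hecke} and put $L=2\log(1/\epsilon)$. Let $v_0$ be the volume of a ball of radius $d_0+L$, and choose
\begin{equation}\label{choice}
R\ge\max\big\{4L,\ \epsilon^{-1}(1+8v_0/\epsilon)\big\}.
\end{equation}
Take $\Gamma_1$ and $F$ from Lemma~\ref{Hecke}, put $X=\B^n/\Gamma_1$, and let $\Gamma$ be the kernel of $\Gamma_1\to H_1(X,\Z)/\text{torsion}$. Then $F$ is $\Gamma$-invariant, so it vanishes on $\Gamma0$.

\begin{proposition}\label{majorant}
If $\epsilon$ is small enough, the function $N$ of this group $\Gamma$ has a pluriharmonic majorant on $\B^n$.
\end{proposition}

\begin{proof}
In this proof $C$ denotes constants depending only on $n$. Constants denoted by $C'$ may depend on all our choices, but not on the point $z$. For $A>0$, put
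$$
q=A^2+|F|^2,\qquad \varphi=-\frac1q,\qquad \beta=\frac1{q^2},\qquad \nu=\frac F{\sqrt q}.
$$
Then $\varphi$ and $\beta$ are bounded, and $|\nu|\le1$. Since $|dF(\xi)|\le2$ for unit vectors $\xi$, both $d\nu$ and $d\log\beta$ are uniformly $O(1/A)$. Fix $A$ so large that $\nu$ and $\log\beta$ are Lipschitz with constant $\epsilon/(10R)$.

For $z\in\B^n$, let $z_s$, $0\le s\le t=d(0,z)$, be the unit speed geodesic from $0$ to $z$. Define
$$
B(z)=\int_{[0,z]}\beta\,d\rho=\int_0^t2\beta(z_s)\tanh s\,ds .
$$
We will show that $B$ has a pluriharmonic majorant and that $N\le C'(B+1)$.

\smallskip
\emph{Step 1: $dd^c\varphi$ is close to $\beta\omega$ outside a sparse set.}
With $\tau=\langle dF,\nu\rangle$, we have
$$
dd^c\varphi=\beta\big(dd^c|F|^2-2\sqrt{-1}\,\tau\wedge\bar\tau\big).
$$
Let $E$ be the set of points at which $|\tau(\xi)|^2>\epsilon$ for some unit vector $\xi$. By Lemma~\ref{Hecke}(1),
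\begin{equation}\label{conformal}
|dd^c\varphi-\beta\omega|\le C\beta\,(\epsilon+\mathbf 1_E).
\end{equation}

Suppose that a ball of radius $R$ with center $x$ contains $J$ points of $E$ at mutual distances at least $d_0$, and let $\xi_1,\dots,\xi_J$ be corresponding unit vectors. On this ball, $\nu$ differs from $\nu(x)$ by at most $\epsilon/10$. Hence $|\langle dF(\xi_j),\nu(x)\rangle|^2\ge\epsilon/2$ for every $j$. By Lemma~\ref{Hecke}, the Gram matrix of the vectors $dF(\xi_j)$ has norm at most $2+J\epsilon/4$. Thus $J\epsilon/2\le2+J\epsilon/4$, that is, $J\le8/\epsilon$. Taking a maximal family of such points, we conclude:
\begin{equation}\label{sparse}
\begin{gathered}
\text{the part of $E$ in any ball of radius $R$ is covered}\\
\text{by at most $8/\epsilon$ balls of radius $d_0$.}
\end{gathered}
\end{equation}

\smallskip
\emph{Step 2: a small primitive of $dd^c(\varphi-B)$.}
Let $\mathcal H$ be the homotopy operator of the Poincar\'e lemma for the radial contraction of $\B^n$ to $0$. It satisfies $d\mathcal H+\mathcal Hd=\mathrm{id}$ on forms of positive degree.

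Let $\eta$ be a $2$-form. The $1$-form $\mathcal H\eta$ vanishes on the radial vector at $z$. On a vector $\xi$ perpendicular to it, its value is $\int_0^t\eta(\dot z_s,\xi_s)\,ds$, where $\xi_s$ is the Jacobi field that vanishes at $s=0$ and equals $\xi$ at $s=t$. Since the curvature is at most $-1$, we have $|\xi_s|\le e^{s-t}|\xi|$. Therefore
\begin{equation}\label{homotopy}
|\mathcal H\eta|(z)\le C\int_0^te^{s-t}\,|\eta|(z_s)\,ds .
\end{equation}
The form $d^c\rho$ vanishes on radial vectors, so $\mathcal H\omega=d^c\rho$. Also $B=\mathcal H(\beta\,d\rho)$, so $B$ is smooth and
$$
dB=\beta\,d\rho-\mathcal H(d\beta\wedge d\rho).
$$
By the Lipschitz bound for $\log\beta$,
$$
\beta(z_s)\le e^{(t-s)/10}\beta(z),\qquad|\beta(z_s)-\beta(z)|\le\epsilon(t-s)e^{(t-s)/10}\beta(z).
$$
Since $|d\rho|\le2$, \eqref{homotopy} gives $|dB-\beta\,d\rho|\le C\epsilon\beta$. Hence
$$
|d^cB-\beta\,d^c\rho|\le C\epsilon\beta .
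$$

Let $E'=\{\zeta:d(\zeta,E)<L\}$. For fixed $z$, apply \eqref{homotopy} to $\eta=dd^c\varphi-\beta(z)\omega$ and use \eqref{conformal}. If $z\notin E'$, then $z_s\in E$ only when $t-s\ge L$, and these values of $s$ contribute at most $Ce^{-9L/10}\beta(z)\le C\epsilon\beta(z)$. We obtain
$$
|\mathcal H(dd^c\varphi)-\beta\,d^c\rho|\le C\beta\,(\epsilon+\mathbf 1_{E'}).
$$
Thus the real $1$-form $\alpha=\mathcal H(dd^c\varphi)-d^cB$ satisfies
\begin{equation}\label{alpha}
d\alpha=dd^c(\varphi-B),\qquad|\alpha|\le C\beta\,(\epsilon+\mathbf 1_{E'}).
\end{equation}

\smallskip
\emph{Step 3: the correction.}
Since $d\alpha$ has type $(1,1)$, the form $\alpha^{0,1}$ is $\bar\partial$-closed. Let $v$ be the solution of $\bar\partial v=\alpha^{0,1}$ given by Lemma~\ref{dbar}. Then $d\alpha=dd^c(2\operatorname{Im}v)$, so
$$
U=B-\varphi+2\operatorname{Im}v
$$
is pluriharmonic.

To estimate $v(z)$, cover $[0,z]$ by consecutive segments $I$ of length $R$ on the same ray, starting at $0$, so that only the last one extends beyond $z$. Put $\beta_I=\min_I\beta$. Since $2\tanh s\ge1$ for $s\ge1$,
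\begin{equation}\label{sum}
\sum_IR\beta_I\le B(z)+C' .
\end{equation}
We have $\beta(\zeta)\le2\beta_Ie^{d(\zeta,I)}$, and the set $\{d(\cdot,I)\le s\}$ has volume at most $CRe^{2ns}$. Hence
\begin{equation}\label{full}
\int_{\B^n} e^{-8n\,d(\zeta,I)}\beta\,d\lambda\le CR\beta_I ,
\end{equation}
and the part of this integral where $d(\zeta,I)>R/4$ is at most $CRe^{-R}\beta_I\le C\beta_I$.

Every point of $E'$ with $d(\zeta,I)\le R/4$ is within distance $L$ of a point of $E$ in the ball of radius $R$ about the midpoint of $I$. By \eqref{sparse}, these points of $E'$ form a set of volume at most $8v_0/\epsilon$. So \eqref{choice} gives
\begin{equation}\label{bad}
\int_{E'}e^{-8n\,d(\zeta,I)}\beta\,d\lambda\le C(1+8v_0/\epsilon)\beta_I\le C\epsilon R\beta_I .
\end{equation}
Since $e^{-8n\,d(\zeta,[0,z])}\le\sum_Ie^{-8n\,d(\zeta,I)}$, Lemma~\ref{dbar} and \eqref{alpha}--\eqref{bad} yield
$$
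|v(z)|\le C\epsilon B(z)+C' .
$$
The constant $C$ depends only on $n$, and we fix $\epsilon$ so that $C\epsilon\le1/4$. Then
$$
U\ge\tfrac12B-C' .
$$

\smallskip
\emph{Step 4: comparison with $N$.}
The balls of a fixed small radius about the points of $\Gamma0$ are disjoint. On each of them $\beta\ge A^{-4}/2$, because $F$ vanishes on $\Gamma0$. By \eqref{tube}, \eqref{full} and \eqref{sum},
$$
N(z)\le C'\int_{\B^n}e^{-8n\,d(\zeta,[0,z])}\beta\,d\lambda\le C'\big(B(z)+1\big).
$$
Together with Step~3, this gives $N\le C'_1U+C'_2$ for suitable constants $C_1',C_2'>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{large rank}]
Take $X=\B^n/\Gamma_1$ as above. Assertion (1) follows from Propositions~\ref{majorant} and~\ref{damping}.

By Lemma~\ref{Hecke}(1), the holomorphic $1$-forms on $X$ span every cotangent space. In particular, $b_1(X)\ge2n$. From a basis of $H^1(X,\Z)$ we can therefore choose $n$ classes whose $(1,0)$-parts are independent at some point, and then one further class. They define a surjection $\chi\colon\Gamma_1\to\Z^{n+1}$ with $r(\chi)=n$. For the corresponding covering, $H^\infty(\Omega)=\C$ by Theorem~\ref{small rank}. Since $n+1\ge3$, this covering has a Green function, and Theorem~\ref{main} completes the proof of (2).
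\end{proof}

\section{Application}\label{application}

We now prove Theorem~\ref{peak}. Recall that $\Gamma$ is convex cocompact if
$$
\overline\Sigma=(\overline{\B^n}-\Lambda)/\Gamma
$$
is compact. The elements of $\Gamma$ extend holomorphically across the sphere. Hence $\overline\Sigma$ is the closure of a smooth strongly pseudoconvex domain in a slightly larger complex manifold, whose transition maps are still elements of $\Gamma$. By Grauert's theory \cite{Gr62}, $\Sigma$ is Stein exactly when it contains no compact analytic set of positive dimension. In that case $\overline\Sigma$ has a basis of Stein neighborhoods.

A compact set $\Lambda\subset\partial\B^n$ is a \emph{peak set} if some function of the ball algebra equals $1$ on $\Lambda$ and has modulus less than $1$ elsewhere. By \cite[Theorem 10.1.2]{R80}, this holds if and only if $\Lambda$ is null for every probability measure on $\partial\B^n$ that represents evaluation at $0$ on the ball algebra.

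We use a holomorphic partition of unity on $\B^n$. For bordered Riemann surfaces, this device is found in Earle--Marden \cite{EM69}.

\begin{lemma}\label{partition}
Let $\Gamma$ be as in Theorem~\ref{peak}, and suppose that $\Sigma$ is Stein. Then there is a function $h$ in the ball algebra that vanishes on $\Lambda$ and satisfies
$$
\sum_{\gamma\in\Gamma}h\circ\gamma=1\quad\text{on }\overline{\B^n}-\Lambda,\qquad\sup_{\overline{\B^n}}\sum_{\gamma\in\Gamma}|h\circ\gamma|<\infty .
$$
\end{lemma}

\begin{proof}
Let $K\subset\overline{\B^n}-\Lambda$ be a compact set that maps onto $\overline\Sigma$. On a neighborhood of $K$ in $\C^n$, the functions $|1-\langle z,a\rangle|$, $a\in\Gamma0$, have a common positive lower bound. There the Jacobians $J_\gamma=\det\gamma'$ satisfy
$$
|J_\gamma|^2\le C(1-|\gamma^{-1}(0)|^2)^{n+1},
$$
so $\sum_\gamma|J_\gamma|^2$ converges uniformly. For a polynomial $P$ and $m\ge2$, the series $\sum_\gamma(P\circ\gamma)J_\gamma^m$ is thus a holomorphic section of the $m$-th power of the canonical bundle near $\overline\Sigma$.

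Given $z\in K$, choose $P$ with $P(z)=1$ that vanishes at the finitely many points $\gamma z\ne z$ with $|J_\gamma(z)|\ge1/2$. For large $m$, the series is non-zero at $z$. By compactness, finitely many pairs $(P_j,m_j)$ give sections without a common zero on $\overline\Sigma$. By Cartan's Theorem~B, there are holomorphic sections $s_j$ of the dual bundles near $\overline\Sigma$ such that
$$
\sum_js_j\sum_{\gamma\in\Gamma}(P_j\circ\gamma)J_\gamma^{m_j}=1 .
$$
Regard $s_j$ as a function on $\overline{\B^n}-\Lambda$ with $s_j\circ\gamma=J_\gamma^{m_j}s_j$, and put $h=\sum_js_jP_j$. Then $\sum_\gamma h\circ\gamma=1$. The invariant series $\sum_\gamma|h\circ\gamma|$ converges uniformly on $K$, so it is bounded. Its terms tend to $0$ uniformly on $K$, so $h$ extends continuously by $0$ to $\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{peak}]
Suppose that $\Sigma$ is Stein, and take $h$ from Lemma~\ref{partition}. Regard it as a function of the first variable on $\B^n\times\B^n$. Then $\Theta(hg)$ is bounded for every $g\in\mathcal I$, and $h$ does not vanish identically on any orbit. So (2) follows from Lemma~\ref{separation}.

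Let $\Gamma_j$ be an increasing sequence of finite sets with union $\Gamma$. The functions $1-\sum_{\gamma\in\Gamma_j}h\circ\gamma$ belong to the ball algebra and are uniformly bounded. They converge pointwise on $\overline{\B^n}$ to the characteristic function of $\Lambda$. By dominated convergence, $\Lambda$ is null for every measure representing $0$. This proves (3).

Suppose now that $\Sigma$ is not Stein. Then it contains a compact analytic set of positive dimension. This set is projective because the canonical bundle of $\Sigma$ is positive \cite{Gr62}, so it contains a compact irreducible curve $Y$. Let $\iota$ be the induced map from the universal covering of the normalization of $Y$ to $\B^n$. By Lemma~\ref{double}, $f\circ(\iota\times\iota)$ is constant for every $f\in H^\infty(\Omega)$. Hence (2) fails.

The preimage of $Y$ in $\B^n$ is a closed analytic curve within bounded distance of $\Gamma0$, so it accumulates on $\partial\B^n$ only at $\Lambda$. By the maximum principle, a function of the ball algebra that equals $1$ on $\Lambda$ also equals $1$ on this curve. Hence (3) fails.
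\end{proof}

\end{document}
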